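\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem{remark}[lemma]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\Bl}{\mathrm{Bl}}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\pd}{pd}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}

\title{Blanchfield forms of equivariantly slice and ribbon knots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Davis--Naik and Cha characterized the Murasugi polynomials of equivariantly
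ribbon and equivariantly slice knots of period $q$. We replace the polynomial
by the whole Alexander module, with its group action and Blanchfield pairing.
We characterize these forms over $\Z$ for equivariantly ribbon knots, and over
$\Z[1/q]$ for equivariantly slice knots. After inverting $q$ the two classes of
forms coincide. Integrally there is a further ribbon obstruction, which is
invisible even to the Witt class of the two-variable Blanchfield form of the
quotient link.
\end{abstract}

\section{Introduction}

We work in the smooth category. Fix $q\ge2$ and let $G=\langle g\rangle$ be
cyclic of order $q$. A knot $K\subset S^3$ has period $q$ if it is invariant
under a rotation of order $q$ whose axis misses $K$. It is \emph{equivariantly
slice} (\emph{ribbon}) if it bounds a slice (ribbon) disk that is invariant
under some extension of the action to $B^4$. In that case $K$ has linking
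number one with the suitably oriented axis \cite{Naik}. Throughout,
\emph{periodic knot} means a knot of period $q$ with linking number one. Its
\emph{quotient link} $L=\alpha\cup\overline K$ consists of the images of the
axis and of $K$ in $S^3/G=S^3$.

Put
\[
\Lambda=\Z[x^{\pm1},t^{\pm1}],\qquad R=\Lambda/(x^q-1)=\Z[G][t^{\pm1}].
\]
A bar denotes the involution inverting group elements, and
$M^*=\overline M^{\,T}$. We write $M(1)$ for the result of setting $t=1$ in a
polynomial or matrix $M$, leaving $x$ or $g$ alone. The \emph{Murasugi
polynomial} $\Delta\in R$ of $K$ is the image of the Alexander polynomial of
$L$, normalized by $\overline\Delta=\Delta$ and $\Delta(1)=1$.

\subsection*{Previous results}

Davis and Naik \cite[Theorems 1.9 and 1.10]{DN} proved that the Murasugi
polynomials of equivariantly ribbon knots are exactly the products $a\bar a$
with $a\in R$ and $a(1)=1$. For equivariantly slice knots they obtained the
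weaker condition $\Delta b\bar b=a\bar a$ with $a(1)=b(1)=1$. Cha \cite{Cha}
proved their conjecture that one can take $b=1$, by showing that the
two-variable Blanchfield form of $L$ is metabolic. Thus slice and ribbon knots
realize the same polynomials.

Beyond the polynomial there are necessary conditions coming from Seifert forms
and Casson--Gordon invariants \cite{Naik,CK}, and from Witt classes of the
quotient link \cite{Cha,Hillman,CCS,Simian}. To my knowledge, the Alexander
modules and Blanchfield forms of equivariantly slice or ribbon periodic knots
have not been characterized.

\subsection*{New results}

Let $A_K$ be the Alexander module of $K$. The rotation has a unique lift to the
infinite cyclic cover that fixes the preimage of the axis pointwise, so $A_K$
is an $R$-module. Taking equivariant linking numbers for $G\times\Z$ gives a
nonsingular hermitian pairing
\[
\Bl_K\colon A_K\times A_K\longrightarrow \Q(t)[G]/R .
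\]
Its coefficient at $1\in G$ is the classical Blanchfield pairing, and $\Bl_K$
carries the same information as that pairing together with the action of $G$.
A \emph{Lagrangian} is a submodule $P$ with $P=P^\perp$. Abstract linking
forms are defined in Section~\ref{s:alg}.

\begin{defn}
An $R$-module is \emph{admissible} if it is isomorphic to $\coker B$ for a
square matrix $B$ over $R$ with $B(1)=I$. Whenever we write an admissible
module as $\coker B$, we assume $B(1)=I$.
\end{defn}

Lemma~\ref{l:adm} gives an intrinsic description. For prime $q$, a Lagrangian
$P$ of $\Bl_K$ is admissible exactly when $P/qP$ is free over $\F_q[G]$
(Remark~\ref{r:prime}).

\begin{mthm}\label{A}
A linking form over $R$ is isometric to $\Bl_K$ for some equivariantly ribbon
knot $K$ if and only if it has an admissible Lagrangian $\coker B$. In that
case $K$ has Murasugi polynomial $\det B\cdot\overline{\det B}$, and $K$ can be
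chosen equivariantly ribbon for the linear action on $B^4$.
\end{mthm}

\begin{mthm}\label{B}
Let $K$ be equivariantly slice. Let $d$ be the product of the primes $p\mid q$
for which the $R$-module $A_K/pA_K$ is not cyclic.
\begin{enumerate}
\item[(i)] $\Bl_K$ has a Lagrangian containing an admissible submodule of
finite index.
\item[(ii)] There is an equivariantly ribbon knot $K'$ with the same Murasugi
polynomial as $K$ and with
$\Z[1/d]\otimes\Bl_{K'}\cong\Z[1/d]\otimes\Bl_K$.
\end{enumerate}
If $q$ is a prime power and $\overline K$ has cyclic Alexander module (for
example, if $\overline K$ is trivial or two-bridge), then $d=1$, so
$\Bl_{K'}\cong\Bl_K$ integrally.
\end{mthm}

\begin{mcor}\label{C}
Let $k$ be a ring with $\Z[1/q]\subset k\subset\Q$. For a linking form over
$k\otimes R$ the following are equivalent:
\begin{enumerate}
\item[(1)] it is $k\otimes\Bl_K$ for an equivariantly slice knot $K$;
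\item[(2)] it is $k\otimes\Bl_K$ for an equivariantly ribbon knot $K$;
\item[(3)] it has a Lagrangian isomorphic to $k\otimes\coker B$ for an
admissible $R$-module $\coker B$.
\end{enumerate}
Any periodic knot realizing the form then has Murasugi polynomial
$\det B\cdot\overline{\det B}$.
\end{mcor}

The theorems of Davis--Naik and Cha follow by keeping only $\det B$. The next
result shows that (3) is strictly stronger than the polynomial condition and
the existence of an invariant Lagrangian taken together.

\begin{mthm}\label{D}
For every $q\ge2$ there is a periodic knot $K$ whose Murasugi polynomial is
that of an equivariantly ribbon knot and whose form $\Bl_K$ has a Lagrangian,
but such that no equivariantly slice knot has rational form isometric to
$\Q\otimes\Bl_K$.
\end{mthm}

Cha's theorem says that the factor $b\bar b$ can be cancelled, because the
relation lifts to two variables. For forms the analogous cancellation fails.

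\begin{mthm}\label{E}
For every $q\ge2$ there is a periodic knot $K$, with quotient link $L$ and
Murasugi polynomial $(t-1+t^{-1})^2$, with the following properties.
\begin{enumerate}
\item[(i)] The two-variable form $\Bl_L$ has a Lagrangian, and $K$ satisfies
both conclusions of Theorem~\ref{B}.
\item[(ii)] There are equivariantly ribbon knots $K_0,K_1$, with quotient links
$L_0,L_1$, such that $\Bl_L\oplus\Bl_{L_0}\cong\Bl_{L_1}$ over $\Lambda$ and
$\Bl_K\oplus\Bl_{K_0}\cong\Bl_{K_1}$ over $R$.
\item[(iii)] No equivariantly ribbon knot has Alexander module isomorphic to
$A_K$ over $R$.
\end{enumerate}
\end{mthm}

So the inversion of $d$ in Theorem~\ref{B} cannot be removed by an argument
that uses only that $\Bl_L$ is metabolic or stably metabolic. I do not know
whether an equivariantly slice knot can have the module of Theorem~\ref{E}.
Such a knot would disprove the equivariant slice-ribbon conjecture
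\cite[Conjecture 1.4]{DN}. Neither that conjecture nor the integral
characterization for all equivariantly slice knots is settled here.

Passing to the quotient link is Cha's idea. The additional point in
Theorem~\ref{B} is that $\Lambda$ has dimension three. This forces a Lagrangian
over $\Lambda$ to have a square presentation matrix, which can then be reduced
to $R$. The realization method is a matrix version of the surgery constructions
in \cite{Levine65,DL,DN}. Lemma~\ref{l:normal} adapts a standard argument on
metabolic linking forms; compare \cite{Ranicki}.

\section{Algebra}\label{s:alg}

Let $\Gamma$ be $\Lambda$, or $R_k=k\otimes R$ for a subring $k\subset\Q$. Let
$Q\Gamma$ be its total ring of fractions. A \emph{linking form} over $\Gamma$
is a finitely generated module $A$ with $Q\Gamma\otimes A=0$, together with a
hermitian pairing $\beta\colon A\times A\to Q\Gamma/\Gamma$, conjugate linear
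in the first variable. We require it to be nonsingular: $u\mapsto\beta(u,-)$ is
an isomorphism from $A$ to $A^\wedge$, where $A^\wedge$ is
$\Hom_\Gamma(A,Q\Gamma/\Gamma)$ with the conjugate module structure.

A hermitian $n\times n$ matrix $\Omega$ that is invertible over $Q\Gamma$
defines the linking form
\[
\partial\Omega=\bigl(\Gamma^n/\Omega\Gamma^n,\ (u,v)\mapsto u^*\Omega^{-1}v\bigr).
\]
Congruent matrices give isometric forms.

A module is \emph{FFR} if it has a finite resolution by finitely generated free
modules. We use two standard facts. If two terms of a short exact sequence are
FFR, so is the third. A projective FFR module is stably free.

\begin{lemma}\label{l:adm}
\begin{enumerate}
\item[(a)] An admissible module $P$ is flat over $\Z[G]$. Hence
$P\otimes_{\Z[G]}M$ is $\Z$-torsion-free whenever $M$ is.
\item[(b)] An $R$-module $P$ is admissible if and only if it is FFR and
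$\Z$-torsion-free, and $(t-1)P=P$.
\item[(c)] A finite $R$-module of order prime to $q$ is FFR.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $P=\coker B$ and let $M$ be any $\Z[G]$-module. If
$v\in M[t^{\pm1}]^n$ and $Bv=0$, then $v=(I-B)^jv$ is divisible by $(t-1)^j$
for every $j$, so $v=0$. Taking $M=\Z[G]$ shows that
$0\to R^n\to R^n\to P\to0$ is a free resolution over $\Z[G]$. Taking $M$
arbitrary then gives $\Tor_1^{\Z[G]}(P,M)=0$.

(b) Necessity follows from (a) and its proof. For the converse, every maximal
ideal $\mathfrak m$ of $R$ contains a prime number. So $P_{\mathfrak m}$ is
zero or has depth at least one. Since $\dim R=2$, the Auslander--Buchsbaum
formula gives $\pd P\le1$. Thus the kernel of a surjection $R^n\to P$ is stably
free, and after increasing $n$ it is free. Since $(t-1)P=P$, some $a$ with
$a(1)=1$ annihilates $P$. This $a$ is not a zero divisor, so the kernel has
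rank $n$. Hence $P=\coker B$ with $B$ square. The matrix $B(1)$ is surjective,
hence invertible, and we replace $B$ by $BB(1)^{-1}$.

(c) It suffices to treat $R/\mathfrak m$, where $\mathfrak m$ is maximal and
contains a prime $\ell\nmid q$. The ring $R/\ell R$ is a product of Laurent
polynomial rings over fields. So $\mathfrak m$ is generated by a regular
sequence $\ell,\pi$, and the Koszul complex is the required resolution.
\end{proof}

\begin{remark}\label{r:prime}
Let $q$ be prime, and let $P$ be finitely generated and $\Z$-torsion-free with
$(t-1)P=P$. Then $P$ is admissible if and only if the finite module $M=P/qP$ is
free over $\F_q[G]$. Necessity follows from (a). If $M$ is free, the
characteristic sequence $0\to M[t^{\pm1}]\to M[t^{\pm1}]\to M\to0$ shows that
$\pd_RM<\infty$. So $P$ has finite projective dimension at maximal ideals
containing $q$, and $R$ is regular at the others. The class $[P]\in K_0(R)$
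vanishes on setting $t=1$, and $K_0(R)\cong K_0(\Z[G])$ for prime $q$
\cite{BM}. Hence $P$ is FFR. This remark is not used below.
\end{remark}

\begin{lemma}\label{l:normal}
Let $k$ be a subring of $\Q$. Suppose a linking form $(A,\beta)$ over $R_k$ has
a Lagrangian $P\cong k\otimes\coker B$ with $\coker B$ admissible. Then
$A/P\cong k\otimes\coker B^*$, and there is a hermitian matrix $C$ over $R$
with $C(1)=0$ such that
\[
(A,\beta)\cong k\otimes\partial\begin{pmatrix}C&B\\B^*&0\end{pmatrix}.
\]
\end{lemma}

\begin{proof}
The rows of $B^{-1}$ generate $P^\wedge$ and identify it with
$k\otimes\coker B^*$. The pairing embeds $A/P$ in $P^\wedge$, so $A/P$ is
$\Z$-torsion-free. By Auslander--Buchsbaum it has projective dimension at most
one over the regular ring $O=k[t^{\pm1}]$. For a torsion $R_k$-module $M$,
taking the coefficient of $1\in G$ gives natural isomorphisms
\[
\Hom_{R_k}(M,QR_k/R_k)\cong\Hom_O(M,\Q(t)/O)\cong\Ext^1_O(M,O).
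\]
Since $\Ext^2_O(A/P,O)=0$, the map $A\cong A^\wedge\to P^\wedge$ is onto. This
proves the first assertion.

Let $p_1,\dots,p_n$ be the standard generators of $P$. Choose $y_i\in A$ with
$\beta(y_i,p_j)=(B^{-1})_{ij}$. The $p_i$ and $y_i$ together generate $A$. Let
$Y$ be a matrix over $QR_k$ lifting $(\beta(y_i,y_j))$. The elements
$\sum_i\overline{B_{li}}\,y_i$ pair trivially with $P$, so they lie in $P$ and
pair trivially with each other. That is, $BYB^*$ has entries in $R_k$.

The element $\Delta=\det B\cdot\overline{\det B}$ annihilates $A$. Write
$1-\Delta=(1-t)z$. Since $\overline\Delta=\Delta$, we have $\bar z=-tz$, and so
$z+\bar z=1-\Delta$. Therefore $zY+\bar zY^*$ also lifts $(\beta(y_i,y_j))$.
Put $C_0=-zBYB^*$ and
\[
\Omega=\begin{pmatrix}C_0+C_0^*&B\\B^*&0\end{pmatrix},\qquad\text{so that}\qquad
\Omega^{-1}=\begin{pmatrix}0&(B^*)^{-1}\\B^{-1}&zY+\bar zY^*\end{pmatrix}.
\]
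Thus $\Omega^{-1}$ lifts the matrix of $\beta$ on the generators $p_i,y_i$. By
nonsingularity, the kernel of $R_k^{2n}\to A$ is
$\{v:\Omega^{-1}v\in R_k^{2n}\}=\Omega R_k^{2n}$. So
$(A,\beta)\cong\partial\Omega$.

If the integer $m$ is a unit in $k$, congruence by $\sm{mI&0\\0&m^{-1}I}$
replaces $C_0$ by $m^2C_0$ and fixes $B$. So we may assume that $C_0$ has
entries in $R$. Congruence by $\sm{I&0\\X&I}$ replaces $C_0$ by $C_0+BX$.
Take $X=-C_0(1)$.
\end{proof}

\section{Surgery descriptions}\label{s:surg}

Let $\alpha\cup U$ be the Hopf link. A \emph{surgery description} is a framed
link $c=c_1\cup\dots\cup c_n$ in its complement with two properties:
\begin{itemize}
\item each $c_i$ has linking number zero with $\alpha$ and with $U$;
\item after erasing $U$, the framed link $c$ is isotopic in
$S^3\setminus\alpha$ to a split union, inside a ball, of $\pm1$-framed unknots
and $0$-framed Hopf links.
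\end{itemize}
Surgery on $c$ does not change the pair $(S^3,\alpha)$. It turns $\alpha\cup U$
into a link $L=\alpha\cup\overline K$ of linking number one. The $q$-fold cover
branched along $\alpha$ then gives a periodic knot $K$.

Every periodic knot arises in this way. Indeed, $\overline K$ is homotopic to
$U$ in the solid torus $S^3\setminus\alpha$. The crossing changes in a homotopy
are realized by $\pm1$-surgeries on the boundaries of disjoint small disks,
each missing $\alpha$ and meeting the knot twice with opposite signs.

The universal abelian cover of the Hopf link exterior is
$\mathbb R^2\times[0,1]$. Let $\Omega$ be the hermitian matrix over $\Lambda$
of equivariant linking numbers and framings of lifts of the $c_i$. For suitable
lifts, $\Omega(1)$ is the ordinary linking matrix of $c$, so
$\det\Omega(1)=\pm1$. Write $\Omega_R$ for the image of $\Omega$ over $R$. Let
$\Bl_L$ be the Blanchfield form on $A_L=H_1(S^3\setminus L;\Lambda)$. With a
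fixed sign convention for Blanchfield forms,
\begin{equation}\label{e:pres}
\Bl_L\cong\partial\Omega,\qquad \Bl_K\cong\partial\Omega_R,\qquad
\Delta=\pm\det\Omega_R .
\end{equation}

We recall this standard computation. The first homology of the complement of
the lifted curves is free on their meridians. The framed longitudes are the
columns of $\Omega$, and they bound disks after surgery. A chain bounded by
$\det\Omega$ times a meridian uses these disks with coefficients given by
$(\det\Omega)\Omega^{-1}$. The meridians are isotopic to the cores of the
surgery tori, which are dual to the disks. This gives the pairing. For $K$,
apply the same argument in the infinite cyclic cover $\mathbb R\times D^2$ of
the exterior of the periodic unknot. That space is obtained from
$(\mathbb R^2\times[0,1])/\langle x^q\rangle$ by filling in the axis.
Null-homologies of the lifted curves project to it, so its linking matrix is
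$\Omega_R$. In the same way $A_{\overline K}=A_K/(g-1)A_K$.

\begin{lemma}\label{l:basic}
Let $K$ be a periodic knot.
\begin{enumerate}
\item[(a)] $A_K$ is admissible, and every submodule $P$ satisfies $(t-1)P=P$.
\item[(b)] The maps $P\mapsto\Q\otimes P$ and $V\mapsto V\cap A_K$ are inverse
bijections between the Lagrangians of $\Bl_K$ and those of $\Q\otimes\Bl_K$.
\item[(c)] The $R_\Q$-module $\Q\otimes A_K$ determines the Murasugi
polynomial.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The matrix $\Omega(1)$ is invertible, $\Delta A_K=0$, and $\Delta(1)=1$.

(b) The pairing takes values in $\Delta^{-1}R/R\cong R/(\Delta)$. This module
and $A_K$ are $\Z$-torsion-free by Lemma~\ref{l:adm}(a). Hence
$P^\perp=A_K\cap(\Q\otimes P)^\perp$ for every submodule $P$, and the claim
follows.

(c) The ring $R_\Q$ is a product of principal ideal domains
$\Q(\zeta)[t^{\pm1}]$. In each factor, $\Delta$ is the order of the module up
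to a unit. The conditions $\overline\Delta=\Delta$ and $\Delta(1)=1$ fix that
unit.
\end{proof}

A hermitian matrix $\Omega=\sum_j\Omega_jt^j$ can be written as
\begin{equation}\label{e:V}
\Omega=\Omega(1)+V+V^*\quad\text{with}\quad V(1)=0,
\end{equation}
for instance with $V=\sum_{j>0}\Omega_j(t^j-1)$.

\begin{prop}\label{p:real}
Let $\Omega$ be a hermitian matrix over $\Lambda$ with $\Omega(1)=I$ or
$\Omega(1)=\sm{0&I\\I&0}$. Then $\Omega$ is the matrix of a surgery
description. If $\Omega=\sm{C&B\\B^*&0}$ with $C(1)=0$ and $B(1)=I$, the
description can be chosen so that $K$ is equivariantly ribbon for the linear
action.
\end{prop}

\begin{proof}
Start with a split union $c^0$ of $1$-framed unknots, or of $0$-framed Hopf
links, in a ball missing $\alpha\cup U$. Its matrix is $\Omega(1)$. We modify
it by the following move, for indices $i,j$ that may be equal.

Take a ball meeting the diagram in a trivial tangle made of one arc of $c_j$
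and one arc of $U$. In it, take the $0$-framed curve $\gamma$ that represents
the commutator of the two meridians as in the Borromean rings. If either arc is
erased, $\gamma$ bounds a disk in the ball missing the other arc. Let $\gamma$
touch the boundary of the ball, and band sum $c_i$ to it along a band outside
the ball.

After erasing $U$ the move is an isotopy, so we again have a surgery
description. A lift of $\gamma$ is homologous to $t-1$ times a lifted meridian
of $c_j$. Its equivariant self-linking is zero, as one sees by erasing $c_j$.
By bilinearity of linking numbers, the move adds
\[
m(t-1)E_{ij}+\overline{m(t-1)}E_{ji}
\]
to the matrix, where $E_{ij}$ is a matrix unit and $m=\pm x^at^b$. Every such
$m$ occurs, by choosing the route of the band and adding a half twist if
necessary. Only $c_i$ is changed. By \eqref{e:V}, finitely many moves produce
$\Omega$.

Now let $\Omega=\sm{C&B\\B^*&0}$. Call the components
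$a_1,\dots,a_n,b_1,\dots,b_n$, so that $a_i\cup b_i$ is initially a Hopf link.
Write $C=C_0+C_0^*$ with $C_0(1)=0$, and use $V=\sm{C_0&B-I\\0&0}$. Then only
the $a_i$ are moved. So the $b_i$ remain a $0$-framed unlink that is split
from $\alpha\cup U$.

Apply an ambient isotopy fixing $\alpha$ that returns $c$ to $c^0$, and let
$U'$ be the image of $U$. Each $a_i$ now bounds a flat disk that meets $b_i$
once and otherwise meets only $U'$. Remove the intersections with $U'$ by
sliding the corresponding strands over $b_i$, using bands that follow disjoint
arcs in the disk. Then $a_i$ is a $0$-framed meridian of $b_i$, and the pair
can be erased without affecting the rest of the diagram \cite[Chapter 5]{GS}.

Thus $\overline K$ is obtained from $U'$ and some number $s$ of $0$-framed
parallels of the $b_i$ by attaching $s$ bands that miss $\alpha$. The link
formed by $\alpha$, $U'$ and these parallels is the split union of a Hopf link
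and an unlink. So in the branched cover, $K$ is obtained by attaching an
invariant family of $qs$ bands to the boundary of an invariant family of
$1+qs$ disjoint disks. Since $K$ is connected, the disks and bands form an
invariant immersed ribbon disk. Pushing it equivariantly into $B^4$ completes
the proof.
\end{proof}

\begin{prop}\label{p:suff}
Let $k$ be a subring of $\Q$. A linking form over $R_k$ with a Lagrangian
isomorphic to $k\otimes\coker B$, with $\coker B$ admissible, is isometric to
$k\otimes\Bl_{K'}$ for a knot $K'$ that is equivariantly ribbon for the linear
action. The Murasugi polynomial of $K'$ is $\det B\cdot\overline{\det B}$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{l:normal}. Lift $B$ and $C$ to $\Lambda$ so that $B(1)=I$,
$C(1)=0$ and $C$ is hermitian; for $C$, lift the matrix $V$ of \eqref{e:V}. Now
use Proposition~\ref{p:real} and \eqref{e:pres}.
\end{proof}

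\section{Ribbon knots: proof of Theorem \ref{A}}\label{s:rib}

We first recall the structure of the action. Suppose the action extends to
$B^4$ and $D$ is an invariant slice disk. By Smith theory, the fixed set of a
subgroup of prime order $p$ is mod $p$ acyclic. It is therefore a connected
surface bounded by the axis, and so a disk $E$. The group $G$ preserves $E$ and
fixes $\partial E$ pointwise, so it fixes $E$ pointwise. Hence $E$ does not
depend on $p$, and $G$ acts freely off $E$. The action on $D$ is conjugate to a
rotation. So $D\cap E$ is a single point, and the intersection is transverse.

\begin{proof}[Proof of Theorem \ref{A}]
Sufficiency is Proposition~\ref{p:suff} with $k=\Z$. The formula for the
polynomial follows from that proposition and Lemma~\ref{l:basic}(c).

For necessity, let $X$ be an invariant exterior of an invariant ribbon disk.
Let $\widetilde X$ be its infinite cyclic cover, and put
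$A_D=H_1(\widetilde X)$. The space $X$ is a homology circle with the homotopy
type of a $2$-complex, and $\pi_1(S^3\setminus K)\to\pi_1X$ is onto. Hence
$A_K\to A_D$ is onto.

For $F=\Z$ or $\F_p$, the module $H_2(\widetilde X;F)$ lies in a free
$F[t^{\pm1}]$-module. By the Wang sequence $t-1$ acts surjectively on it, so it
vanishes. Thus $H_i(\widetilde X)=0$ for $i\ge2$, and $A_D$ is
$\Z$-torsion-free by the universal coefficient theorem.

The annulus $E\cap X$ carries $H_1(X)$, so its preimage $\widetilde E$ is
contractible. The group $G\times\Z$ acts freely off $\widetilde E$. An
equivariant triangulation therefore makes $C_*(\widetilde X,\widetilde E)$ a
finite free $R$-complex whose only homology is $A_D$, in degree one. Its module
$Z_1$ of $1$-cycles is stably free, because $C_1\to C_0$ is onto. The exact
sequence
\[
0\to C_4\to C_3\to C_2\to Z_1\to A_D\to0
\]
shows that $A_D$ is FFR. Hence $P=\ker(A_K\to A_D)$ is FFR. By
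Lemmas~\ref{l:basic}(a) and \ref{l:adm}(b), $P$ is admissible.

For any slice disk, the kernel on rational Alexander modules is a Lagrangian of
the classical rational Blanchfield pairing \cite[Chapter 2]{Hillman}. (The
duality argument is recalled in Lemma~\ref{l:lag}.) Here that kernel is
$\Q\otimes P$. It is $G$-invariant, so it is a Lagrangian of $\Q\otimes\Bl_K$.
Since $A_D$ is $\Z$-torsion-free, $P=A_K\cap(\Q\otimes P)$. By
Lemma~\ref{l:basic}(b), $P$ is a Lagrangian.
\end{proof}

\section{Slice knots: proofs of Theorem \ref{B} and Corollary \ref{C}}

Let $K$ be a periodic knot with surgery matrix $\Omega$, and put
$\delta=\det\Omega\in\Lambda$. Let $\Lambda_S$ be the localization of $\Lambda$
at the set $S$ of nonzero elements having no prime factor in common with
$\delta$. It is a principal ideal domain with involution. Since
$\delta(1)=\pm1$, the set $S$ contains $t-1$, $x^q-1$ and all nonzero integers.

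The form $\Bl_L$ takes values in $\delta^{-1}\Lambda/\Lambda$, and this module
injects into $Q\Lambda/\Lambda_S$. Consequently:
\begin{equation}\label{e:local}
\text{the preimage in $A_L$ of a Lagrangian of $\Lambda_S\otimes\Bl_L$ is a
Lagrangian of $\Bl_L$.}
\end{equation}

The next lemma is due to Cha \cite{Cha}. We include a proof.

\begin{lemma}\label{l:lag}
If $K$ is equivariantly slice, then $\Bl_L$ has a Lagrangian.
\end{lemma}

\begin{proof}
Remove a small invariant ball about the point $D\cap E$. What remains of
$D\cup E$ is an invariant concordance to a Hopf link. Its exterior has no
homology relative to the Hopf link exterior, and $G$ acts freely on this pair.
Let $(W,T)$ be the quotient pair, so that $T\cong T^2\times[0,1]$. The spectral
sequence of the covering gives $H_*(W,T;\Z)=0$. In particular, $H_1(W)=\Z^2$
has the meridians of $L$ as a basis.

The ranks of the boundary matrices of $C_*(W,T;\Lambda)$ over $Q\Lambda$ are at
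least their ranks at $x=t=1$. So $H_*(W,T;Q\Lambda)=0$. Also
$H_*(T;\Lambda_S)=0$, because $t-1\in S$. Thus $H_*(W;\Lambda_S)$ is torsion.
The manifold $\partial W$ is the union of the exterior of $L$ with a thickened
torus that is $\Lambda_S$-acyclic. So the linking form of $\partial W$ over
$\Lambda_S$ is $\Lambda_S\otimes\Bl_L$.

Use coefficients $\Lambda_S$, and let $\iota\colon H_1(\partial W)\to H_1(W)$
be induced by inclusion. Duality and universal coefficients identify the
boundary map $H_2(W,\partial W)\to H_1(\partial W)$ with
$\iota^\wedge\colon H_1(W)^\wedge\to H_1(\partial W)^\wedge$. Since
$Q\Lambda/\Lambda_S$ is an injective module, the image of $\iota^\wedge$
corresponds to $(\ker\iota)^\perp$. Exactness gives
$\ker\iota=(\ker\iota)^\perp$. Now apply \eqref{e:local}.
\end{proof}

\begin{prop}\label{p:descent}
If $\Bl_L$ has a Lagrangian, then $K$ satisfies conclusions (i) and (ii) of
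Theorem~\ref{B}.
\end{prop}

\begin{proof}
Let $P_L$ be the Lagrangian and put $N=A_L/P_L$. Pairing with generators of
$P_L$ gives an embedding
\begin{equation}\label{e:embed}
N\hookrightarrow(\Lambda/(\delta))^m
\end{equation}
for some $m$. So every element of $S$ acts injectively on $N$.

\emph{Step 1: $P_L$ has a square presentation.}
Each maximal ideal of $\Lambda$ contains a prime number. So $N$ has depth at
least one at every maximal ideal in its support. As $\Lambda$ is regular of
dimension three, $\pd N\le2$. Since $\pd A_L\le1$, it follows that
$\pd P_L\le1$. Finitely generated projective $\Lambda$-modules are stably free,
and $\delta P_L=0$. As in Lemma~\ref{l:adm}(b), we get $P_L=\coker B$ for a
square matrix $B$ over $\Lambda$ with $B(1)=I$.

Put $f=\det B$. Over the principal ideal domain $\Lambda_S$ we have
$N\cong P_L^\wedge$, so $\delta$ and $f\bar f$ agree up to a unit of
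$\Lambda_S$. Since $f$ and $\bar f$ divide a power of $\delta$, they agree up
to a unit of $\Lambda$.

\emph{Step 2: reduction to $R$.}
Since $x^q-1$ acts injectively on $N$, the sequence
\[
0\to R\otimes_\Lambda P_L\to A_K\to R\otimes_\Lambda N\to0
\]
is exact. Thus $P_0=R\otimes_\Lambda P_L$ is an admissible submodule of $A_K$.
By \eqref{e:pres}, $\Bl_K$ vanishes on $P_0\times P_0$. By Step 1,
$\Q\otimes P_0$ has half the dimension of $\Q\otimes A_K$, so it is a
Lagrangian. By Lemma~\ref{l:basic}(b), $P=A_K\cap(\Q\otimes P_0)$ is a
Lagrangian of $\Bl_K$.

The quotient $P/P_0$ is the $\Z$-torsion submodule of $R\otimes_\Lambda N$. It
is finitely generated over $\Z[t^{\pm1}]$. It is annihilated by a positive
integer, and by the Alexander polynomial of $K$, which is nonzero modulo every
prime. So $P/P_0$ is finite. This proves (i).

\emph{Step 3: if $A_K/pA_K$ is cyclic, then $p$ does not divide $|P/P_0|$.}
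Let $\mathfrak m$ be a maximal ideal of $\Lambda$ containing $p$ and $x^q-1$.
By Nakayama's lemma $(A_L)_{\mathfrak m}$ is cyclic, and hence so is
$N_{\mathfrak m}$. By \eqref{e:embed} and unique factorization, the annihilator
of $N_{\mathfrak m}$ is a principal ideal $(e)$ with $e\mid\delta$. Therefore
$(R\otimes_\Lambda N)_{\mathfrak m}\cong R_{\mathfrak m}/(e)$. The element
$\delta/e$ is not a zero divisor in $R_{\mathfrak m}$, so multiplication by it
embeds this module in $R_{\mathfrak m}/(\Delta)$. The latter is
$\Z$-torsion-free. Thus $(P/P_0)_{\mathfrak m}=0$ for all such $\mathfrak m$,
as required.

\emph{Step 4: the primes not dividing $q$.}
Let $P'\subset P$ be the preimage of the part of $P/P_0$ of order prime to $q$.
By Lemma~\ref{l:adm}(c), $P'$ is FFR. By Lemmas~\ref{l:basic}(a) and
\ref{l:adm}(b), it is admissible. By Step 3, a power of $d$ annihilates $P/P'$.
So $\Z[1/d]\otimes P'=\Z[1/d]\otimes P$ is a Lagrangian of
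$\Z[1/d]\otimes\Bl_K$. Proposition~\ref{p:suff} provides $K'$, and the Murasugi
polynomials agree by Lemma~\ref{l:basic}(c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
Combine Lemma~\ref{l:lag} and Proposition~\ref{p:descent}. For the last
sentence, let $q$ be a power of $p$. Then $g-1$ is nilpotent modulo $p$. So
$A_K/pA_K$ is cyclic whenever $A_K/(g-1)A_K=A_{\overline K}$ is.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Clearly (2) implies (1), and (1) implies (2) by Theorem~\ref{B}(ii). Next, (2)
implies (3) by Theorem~\ref{A}, and (3) implies (2) by
Proposition~\ref{p:suff}. The last assertion follows from
Proposition~\ref{p:suff} and Lemma~\ref{l:basic}(c).
\end{proof}

\section{The examples}

Put
\[
r=2-t-t^{-1}=(1-t)(1-t^{-1}),\qquad h=1-r=t-1+t^{-1}.
\]
The polynomial $h$ is not a unit modulo any prime. We also use the following
observation. If $F$ is a quotient ring of $\Q[G]$ and $v$ is a column vector
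over $F[t^{\pm1}]$, then
\begin{equation}\label{e:pos}
h\mid v^*v\quad\Longrightarrow\quad h\mid v .
\end{equation}
Indeed, the roots of $h$ are simple and lie on the unit circle. Evaluating at
any homomorphism $F\to\mathbb C$ and any root of $h$ turns $v^*v$ into
$\sum|v_i|^2$.

\begin{proof}[Proof of Theorem \ref{D}]
Let $\sigma=1+g+\dots+g^{q-1}$ and $a=h^2+\sigma r$. Then $\bar a=a$ and
$a(1)=1$. Lift $aI_8$ to a hermitian matrix over $\Lambda$ using \eqref{e:V}.
Proposition~\ref{p:real} gives a periodic knot $K$ with
$\Bl_K\cong\partial(aI_8)$. Its Murasugi polynomial is $a^4\overline{a^4}$,
which is the polynomial of an equivariantly ribbon knot.

\emph{$\Bl_K$ has a Lagrangian.}
For any square matrix $Z$ that is invertible over $Q\Gamma$, the image of $Z^*$
is a Lagrangian of $\partial(Z^*Z)$. So by Lemma~\ref{l:basic}(b) it suffices
to write $aI_8=Z^*Z$ over
\[
R_\Q=\Q[t^{\pm1}]\times F[t^{\pm1}],\qquad F=\Q[G]/(\sigma).
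\]
On the second factor $a=h^2$, and we take $Z=hI_8$. On the first factor
$a=h^2+qr$. Writing $q$ as a sum of four squares and using quaternion
multiplication gives an integer $4\times4$ matrix $M$ with $M^TM=MM^T=qI_4$.
Take
\[
Z=\begin{pmatrix}hI_4&-(1-t^{-1})M^T\\(1-t)M&hI_4\end{pmatrix}.
\]

\emph{No equivariantly slice knot has this rational form.}
Otherwise, by Corollary~\ref{C}, some Lagrangian of $\Q\otimes\partial(aI_8)$
is isomorphic to $\Q\otimes P$, with $P=\coker B$ admissible and
$\det B\cdot\overline{\det B}=a^8$. By Lemma~\ref{l:adm}(a), the modules $P$,
$P/\sigma P$ and $P_1=P/(g-1)P$ are $\Z$-torsion-free. In particular $aP=0$.

Over $F[t^{\pm1}]$ the form is $\partial(h^2I_8)$. By \eqref{e:pos}, each of
its isotropic vectors is divisible by $h$, and so is annihilated by $h$. Hence
$h$ annihilates $P/\sigma P$. It therefore annihilates the quotient
$P/(\sigma,g-1)P=P_1/qP_1$, which means $hP_1\subset qP_1$. Since $rP_1=P_1$
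and $(h^2+qr)P_1=0$, we get
\[
qP_1=qrP_1=h^2P_1\subset q^2P_1 .
\]
As $P_1$ is torsion-free, $P_1=qP_1$. So for a prime $p\mid q$, the image of
$\det B$ in $R/(p,g-1)=\F_p[t^{\pm1}]$ is a unit. But the image of $a^8$ is
$h^{16}$, which is not a unit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{E}]
Over $\Lambda$, define
\[
H=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
w=\begin{pmatrix}w_1\\w_2\end{pmatrix}=\begin{pmatrix}q(1+x)\\1-x\end{pmatrix},
\qquad \Omega=hH+r\,ww^* .
\]
Since $\Omega(1)=H$, Proposition~\ref{p:real} gives a periodic knot $K$ with
surgery matrix $\Omega$. We have
\[
w^*Hw=q(x^{-1}-x)+q(x-x^{-1})=0 .
\]
Put $Z=hI+(1-t)ww^*H$. Using $H^2=I$ and $(1-t)+(1-t^{-1})=r$, we find
\begin{equation}\label{e:Z}
ZHZ^*=h\Omega .
\end{equation}
The matrix $ww^*H$ is nilpotent, so $\det Z=h^2$ and $\det\Omega=-h^2$. Thus
the Murasugi polynomial is $h^2$.

(i) Here $\Lambda_S$ is the discrete valuation ring $\Lambda_{(h)}$, and the
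diagonal entries of $\Omega$ are units in it. So $\Lambda_S\otimes A_L$ is
cyclic of order $h^2$, and its submodule of multiples of $h$ is a Lagrangian.
Apply \eqref{e:local} and Proposition~\ref{p:descent}.

(ii) Let $M$ be hermitian with $M(1)=H$, and let $Y$ be a $2\times2$ matrix
with $Y(1)=I$. Congruence by $\sm{I&Y^*\\0&I}$ carries $M\oplus(-YMY^*)$ to
\[
\begin{pmatrix}M&MY^*\\YM&0\end{pmatrix}.
\]
Let $X$ be the integer matrix with $HX=-E_{12}$. A further congruence by
$\sm{I&0\\X&H}$ keeps the zero block and makes the value at $t=1$ equal to
$\sm{0&I\\I&0}$. By Proposition~\ref{p:real}, $M\oplus(-YMY^*)$ is therefore
congruent to a surgery matrix of an equivariantly ribbon knot.

Apply this to $(M,Y)=(hH,Z)$ and to $(M,Y)=(\Omega,hI)$. By \eqref{e:Z} we
obtain equivariantly ribbon knots $K_0$ and $J$ whose matrices are congruent to
$hH\oplus(-h^2\Omega)$ and $\Omega\oplus(-h^2\Omega)$ respectively. The matrix
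$hH$ also has the ribbon shape of Proposition~\ref{p:real}. After reordering
the basis, so does its block sum with the matrix of $J$. Let $K_1$ be an
equivariantly ribbon knot realizing that sum. Then
\[
\Bl_L\oplus\Bl_{L_0}\cong\partial\bigl(\Omega\oplus hH\oplus(-h^2\Omega)\bigr)
\cong\Bl_{L_1},
\]
and likewise over $R$.

(iii) Suppose $A=\coker\Omega_R$ is the Alexander module of an equivariantly
ribbon knot, with Blanchfield form $\beta$. By Theorem~\ref{A} and
Lemmas~\ref{l:normal} and \ref{l:basic}(c), there is a Lagrangian $P$ such that
$N=A/P\cong\coker B^*$ is admissible, with $\det B\cdot\overline{\det B}=h^2$.

The vector $w$ is nonzero at every $q$th root of unity. So in each factor of
$R_\Q$, some diagonal entry $rw_i\bar w_i$ of $\Omega$ is coprime to $h$. Hence
$\Q\otimes A\cong R_\Q/(h^2)$. On this cyclic module
$\beta(u,v)=\varepsilon\bar uv/h^2$, where $\varepsilon$ is a unit modulo $h$.
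By \eqref{e:pos}, $\Q\otimes P\subset h(\Q\otimes A)$, and equality holds by
dimension. Since $N$ is $\Z$-torsion-free, $hN=0$.

Let $e_1,e_2$ be the images in $N$ of the standard generators of $A$. On $N$ we
have $h=0$ and $r=1$. So the columns of $\Omega$ give the relations
$\bar w_j(w_1e_1+w_2e_2)=0$ for $j=1,2$. Since $\bar w_1+q\bar w_2=2q$ and $N$
is torsion-free, we conclude that
\begin{equation}\label{e:rel}
q(1+g)e_1+(1-g)e_2=0\quad\text{in }N.
\end{equation}

Choose a prime $p\mid q$ and a primitive $p$th root of unity $\zeta$. By
Lemma~\ref{l:adm}(a), the modules
\[
N_1=N/(g-1)N\qquad\text{and}\qquad N_\zeta=N\otimes_{\Z[G]}\Z[\zeta]
\]
are $\Z$-torsion-free. In $N_1$, relation \eqref{e:rel} reads $2qe_1=0$, so
$e_1=0$. In $\Z[\zeta]$ the element $1-\zeta$ divides $p$. So it acts
injectively on $N_\zeta$, and $\pi=q(1+\zeta)/(1-\zeta)$ lies in $\Z[\zeta]$.
In $N_\zeta$, relation \eqref{e:rel} therefore gives $e_2=-\pi e_1$.

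The module $N/(p,g-1)N$ is a quotient of both $N_1$ and $N_\zeta$, so it is
zero. Thus $\det B^*$ is a unit in $\F_p[t^{\pm1}]$. This contradicts
$\det B\cdot\overline{\det B}=h^2$.
\end{proof}

\end{document}
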